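# Optimal partitions of planar point sets into subsets in general position

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every set of $n$ points in the plane with at most $\ell$ collinear can be partitioned into at most $\max\{\lceil \ell/2\rceil,\ O(\sqrt{n\log \ell/\log n})\}$ sets with no three points collinear. For $\ell=\sqrt n$ this proves the colouring conjecture of Payne and Wood, which strengthens the subset conjecture recently proved by Pham, Le and Xue. Once $\ell$ exceeds a constant multiple of $\sqrt n$, our bound is exact. In that range we also determine exactly the size of the largest subset in general position that can be guaranteed.

## 1. Introduction

A planar set is in *general position* if no three of its points are collinear. For $\ell\ge3$, let $f(n,\ell)$ be the largest integer such that every set of $n$ points with at most $\ell$ collinear contains $f(n,\ell)$ points in general position. Let $\chi(P)$ be the least number of parts in a partition of $P$ into sets in general position. Thus $P$ contains at least $|P|/\chi(P)$ points in general position. If $P$ has $\ell$ collinear points, then $\chi(P)\ge\lceil \ell/2\rceil$. Logarithms are natural.

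### Previous results

Füredi [5] proved $f(n,3)=\Omega(\sqrt{n\log n})$. Payne and Wood [11] proved that $f(n,\ell)=\Omega(\sqrt{n/\log\ell})$ for $\ell=O(\sqrt n)$, and that $f(n,\ell)=\Omega_\varepsilon(\sqrt{n\log n/\log \ell})$ for $\ell\le n^{1/2-\varepsilon}$. They made two conjectures, the second of which implies the first.

* **Subset conjecture** [11, Conjecture 4.1]: $f(n,\sqrt n)=\Omega(\sqrt n)$.
* **Colouring conjecture** [11, Conjecture 4.2]: if $P$ has $n$ points with at most $\sqrt n$ collinear, then $\chi(P)=O(\sqrt n)$.

Towards the first, Hajnal and Szemerédi [9] and Balogh, Clemen, Dumitrescu and Liu [1] gained a factor $\sqrt{\log\log n}$. In October 2026, Pham, Le and Xue [12] proved the subset conjecture. By random sampling, their theorem gives $f(n,\ell)=\Theta(n/\ell)$ for $\sqrt n\le\ell\le n$, with a constant-factor gap between the bounds.

The colouring conjecture does not follow by iterating their theorem, because the uncoloured set can shrink while keeping about $\sqrt n$ collinear points. Payne and Wood obtained $O(\sqrt n\log^{3/2}n)$ colours. The best previous bound I know of is $O(\sqrt n\log n)$ [1, Theorem 22].

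### New results

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $3\le\ell\le n$, let $P$ be a set of $n$ points in the plane with at most $\ell$ collinear, and let $q$ be an integer with*
$$q\ \ge\ \max\left\{\frac{\ell}{2},\ C\sqrt{\frac{n\log\ell}{\log n}}\right\}.$$
*Then $P$ can be partitioned into $q$ (possibly empty) sets in general position. Moreover, any two prescribed points can be put in the same part.*

This proves the colouring conjecture. By the pigeonhole principle it implies all the lower bounds on $f$ quoted above. It also gives an exact formula: if the largest number of collinear points of $P$ is $\ell\ge 2C\sqrt n$, then
$$\chi(P)=\lceil \ell/2\rceil .$$
In the same regime we solve the subset selection problem exactly.

**Theorem 2.** *There is an absolute constant $C'$ such that, if $\ell\ge C'\sqrt n$ and $n=a\ell+b$ with integers $a\ge0$ and $0\le b<\ell$, then*
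$$f(n,\ell)=2a+\min\{b,2\}.$$

Let $\mathrm{GP}(r,s)$ be the least $N$ such that any $N$ points in the plane include $r$ collinear points or $s$ points in general position. Gowers [7] asked about $\mathrm{GP}(s,s)$, which is $\Theta(s^2)$ by [12]. We obtain the exact value once $r/s$ exceeds a constant.

**Corollary 3.** *There is an absolute constant $C''$ such that, for $s\ge3$ and $r\ge C''s$,*
$$\mathrm{GP}(r,s)=\left\lfloor \frac{s-1}{2}\right\rfloor(r-1)+\begin{cases}1&\text{if $s$ is odd},\\ 2&\text{if $s$ is even}.\end{cases}$$

Theorem 2 with $C'=1$ would give $2m$ points in general position in the $m\times m$ grid, which Guy and Kelly [8] conjectured to be impossible for large $m$. So the threshold $\sqrt n$ is expected to be optimal up to the constant. For $\ell=o(\sqrt n)$ we do not improve the known order of $f(n,\ell)$; our contribution there is the partition of the whole set.

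### Method

We process the points in a degeneracy order and give each a short random list of colours, using weights that evolve as martingales. Such ordered weight processes were used by Martinsson and Steiner [10], and subsequently in [2, 3, 12, 15]. Estimates (4) and (5) below are ordered analogues of estimates in [12].

To colour every point, we control the weights of all points and all colours simultaneously, with high probability. To reach exactly $\lceil\ell/2\rceil$ colours, we let the process ignore most triples on the longest lines. We then repair those lines by Hall's theorem, in the spirit of Walkup's theorem on matchings in random $k$-out graphs [14]. Very rich lines are also treated separately in recent work on grids [6].

The only geometric input is the following consequence of the Szemerédi–Trotter theorem [13].

**Triple bound** [11, Lemma 2.1]. *A set of $m$ points in the plane with at most $\ell$ collinear has $O(m^2\log\ell+m\ell^2)$ collinear triples.*

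## 2. Reduction to linear hypergraphs

A *linear hypergraph* $(V,\mathcal L)$ is a family of subsets of $V$ of size at least two, called *lines*, any two of which share at most one point. A set is *free* if it meets each line in at most two points. For $v\in S\subseteq V$ put
$$d_S(v)=\sum_{L\ni v}(|L\cap S|-1)^2 .$$

**Theorem 4.** *There are absolute constants $\eta>0$ and $q_0$ such that the following holds for every integer $q\ge q_0$. Let $(V,\mathcal L)$ be a linear hypergraph with $|V|\le q^3$, and suppose that*

(i) *every line has at most $2q$ points, and at most $\eta q$ lines have more than $\eta q$ points;*

(ii) *$\sum_{v\in S}d_S(v)\le \eta |S|\,q^2\log q$ for every $S\subseteq V$.*

*Then, for any distinct $z_1,z_2\in V$, there is a partition of $V$ into $q$ free sets with $z_1,z_2$ in the same part.*

**Proof of Theorem 1.** Let $\mathcal L$ consist of the intersections of $P$ with the lines it spans, and take $C$ large. Since $\log n\le 2n^{1/3}$, we have $q^2\ge C^2n^{2/3}/2$. Hence $q\ge C/2$ and $n\le q^3$, and therefore
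$$n\log\ell\le 3C^{-2}q^2\log q.$$

A line with $j$ points of $S$ contributes $j(j-1)^2=6\binom j3+j(j-1)$ to $\sum_{v\in S}d_S(v)$. By the triple bound, this sum is $O(|S|(n\log\ell+\ell^2))$. As $\ell\le2q$, condition (ii) holds when $C$ is large.

Suppose that more than $\eta q$ lines have more than $\eta q$ points. Then $\ell>\eta q\ge\sqrt q$, so $n\le 6C^{-2}q^2$. But $m=\lfloor\eta q\rfloor$ of these lines cover at least $m\eta q-\binom m2\ge\eta^2q^2/4$ points, a contradiction for large $C$. So (i) holds, and Theorem 4 applies. ∎

**Proof of Theorem 2.** For the upper bound, put $\ell$ points on each of $a$ horizontal lines and $b$ points on one more. Any other line has at most $a+1\le\ell$ of these points. A subset in general position has at most $2a+\min\{b,2\}$ points.

For the lower bound we prove the following claim, where $C_1$ is a large constant.

*If $|P|=a\ell+2$, at most $\ell$ points of $P$ are collinear, and $\ell\ge C_1\sqrt{|P|}$, then $P$ has $2a+2$ points in general position.*

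Put $q=\lfloor\ell/3\rfloor$ and $q'=\lfloor \ell/4\rfloor$. Since $a\le \ell/C_1^2$ and $C_1$ is large,
$$q\ge q'\ge C\sqrt{|P|},\qquad 2q-a\ge 2q'\ge a+2 .$$
By Theorem 1, a subset of $P$ with at most $2q$ collinear splits into $q$ sets in general position, and likewise for $q'$. Call a line *rich* if it has more than $2q$ points of $P$. There are three cases.

*There are at least $a+1$ rich lines.* Choose $a+1$ of them, and on each choose $2q'$ points lying on none of the others. The chosen set has $2q'(a+1)$ points with at most $2q'$ collinear. One of its $q'$ parts has at least $2a+2$ points.

*There are exactly $a$ rich lines.* They cover at most $a\ell$ points, so they miss two points $z_1,z_2\in P$. Choose $2q'$ points on each rich line as before, and add $z_1,z_2$. At most $2q'$ of these points are collinear. Partition them into $q'$ sets in general position with $z_1,z_2$ together. Every part must contain exactly two points of each rich line. So the part containing $z_1,z_2$ has $2a+2$ points.

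*There are at most $a-1$ rich lines.* Deleting at most $\ell-2q$ points from each leaves a set with at most $2q$ collinear. Its size is at least
$$a\ell+2-(a-1)(\ell-2q)>(2a+1)q.$$
One of its $q$ parts has at least $2a+2$ points. This proves the claim.

Now take $C'=2C_1$ and $n=a\ell+b$. If $b\ge2$, apply the claim to $a\ell+2$ of the points. If $b=0$, apply it to $(a-1)\ell+2$ of them. If $b=1$, add a point lying on no spanned line, apply the claim, and discard the added point. ∎

**Proof of Corollary 3.** Put $\ell=r-1$ and $a=\lfloor(s-1)/2\rfloor$. For large $C''$ we have $\ell\ge C'\sqrt{a\ell+2}$. Theorem 2 gives $f(a\ell+i,\ell)=2a+i$ for $i=0,1,2$, which is the assertion. ∎

The rest of the paper proves Theorem 4. Fix the constants
$$\delta=10^{-3},\qquad k=12\cdot10^{6},\qquad K=2k,\qquad \eta=10^{-7}K^{-2}.$$
Assume throughout that $q$ is sufficiently large, and put
$$D=3\eta q^2\log q,\qquad W=q^{0.01},\qquad \rho=6KW/q.$$
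We write $x\lesssim y$ for $x\le y(\log q)^{O(1)}$. A probability is *negligible* if it is $q^{-\omega(1)}$, uniformly in all choices. A union of polynomially many events of negligible probability has negligible probability.

## 3. Blocks, batches and requests

### Blocks

Call a member of $\mathcal L$ a *long line* if it has more than $\eta q$ points. Add new points to each long line, lying on no other line, until it has exactly $2q$ points. We still write $V$ for the point set, so now $|V|\le 2q^3$.

The *block* $U_L$ of a long line $L$ consists of the points of $L\setminus\{z_1,z_2\}$ that lie on no other long line. The blocks are disjoint, and there are at most $q$ of them. A point in no block is *ordinary*. The set $L\setminus U_L$ consists of at most $\eta q+2\le2\eta q$ points, all ordinary. In particular $q\le|U_L|\le2q$.

Form $\mathcal M$ from $\mathcal L$ by replacing each long line $L$ with $L\setminus U_L$, and discarding sets with fewer than two points. **From now on, "line", "free" and $d_S$ refer to $\mathcal M$**, while "long line" keeps its meaning.

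The members of $\mathcal M$ are subsets of distinct original lines, so $\mathcal M$ is linear and satisfies (ii). Moreover,
$$\text{every line has at most $2\eta q$ points and meets each block at most once.}\tag{1}$$

### Batches

Given a linear order on $V$ and a point $v$ of a line $L$, write $L_v=\{x\in L:x<v\}$.

**Lemma 5.** *There is a linear order on $V$ starting with $z_1,z_2$, and a partition of $V$ into intervals called batches, with the following properties. Each batch is a single point or a subset of a block. Each block $U$ contains a batch $B_U$ with $|B_U|\ge q/2$. Finally,*
$$\sum_{L\ni v}|L_v|^2\le D\qquad\text{for every } v\in V.\tag{2}$$

**Proof.** Start with $S=V\setminus\{z_1,z_2\}$ and remove batches until $S$ is empty. Call $v\in S$ *low* if $d_S(v)\le2\eta q^2\log q$. By (ii), at least half the points of $S$ are low. Call a block *intact* if it is contained in $S$.

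If some low point lies in no intact block, remove it as a batch. Otherwise all low points lie in intact blocks, so at least half the points of some intact block $U$ are low. Remove these points as the batch $B_U$. Every block is initially intact and can cease to be intact only in this second way. So every block receives a batch $B_U$.

Order the batches in reverse order of removal, order each batch arbitrarily, and put the batches $\{z_1\},\{z_2\}$ first. When $v$ was removed, all its predecessors except $z_1,z_2$ were still in $S$. The points $z_1,z_2$ affect at most two terms of (2), each of size at most $(2\eta q)^2$. So the sum is at most $2\eta q^2\log q+8\eta^2q^2\le D$. For $v\in\{z_1,z_2\}$, (2) is trivial. ∎

### Requests

Split the colour set $[q]$ into two sets $Y_1,Y_2$, each of size at least $q/3$. Make the following list of subsets of $V\times[q]$, called *requests*:

* for each ordinary point $v$, one copy of $\{v\}\times Y_1$;
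* for each point $v$ in a block, $k$ copies of $\{v\}\times Y_1$ and $k$ copies of $\{v\}\times Y_2$;
* for each block $U$ and colour $c$, $k$ copies of $B_U\times\{c\}$.

Each request involves points of only one batch. List the requests as $A_1,\dots,A_T$ in the order of their batches. Each has size at least $q/3$, each pair $(v,c)$ lies in at most $K$ of them, and $T=O(q^3)$.

We shall choose an *answer* $e_t\in A_t$ to each request. Regard the answers as the edges of a bipartite graph between $V$ and $[q]$, and write $N(\cdot)$ for neighbourhoods in this graph. Every ordinary point has exactly one neighbour, which lies in $Y_1$.

**Proposition 6.** *The answers can be chosen so that $N(c)$ is free for every colour $c$, $N(z_1)=N(z_2)$, and every block $U$ satisfies the following.*

(E1) *If $X\subseteq U$ and $|X|\le\delta q$, then $|N(X)\cap Y_2|\ge2|X|$.*

(E2) *If $Y\subseteq[q]$ and $|Y|\le\delta q$, then $|N(Y)\cap B_U|\ge2|Y|$.*

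(E3) *If $X\subseteq U$, $Y\subseteq[q]$ and $|X|,|Y|\ge\delta q$, then some edge joins $X$ to $Y$.*

**Proof of Theorem 4, assuming Proposition 6.** Colour each ordinary point with its unique neighbour. Consider a long line $L$ with block $U$. Let $\kappa(c)$ be $2$ minus the number of points of $L\setminus U$ with colour $c$. Since $N(c)$ is free, $0\le\kappa(c)\le2$. Also $\kappa=2$ on $Y_2$, and $\sum_c\kappa(c)=|U|$.

Write $\kappa(Y)=\sum_{c\in Y}\kappa(c)$. We claim that $\kappa(N(X))\ge|X|$ for all $X\subseteq U$. If $|X|\le\delta q$, this follows from (E1). Otherwise $Y=[q]\setminus N(X)$ has size less than $\delta q$, by (E3). Then (E2) gives $|U\setminus X|\ge2|Y|\ge\kappa(Y)$, so
$$\kappa(N(X))=|U|-\kappa(Y)\ge|X|.$$

By Hall's theorem, we can colour each point of $U$ with one of its neighbours so that each colour $c$ is used exactly $\kappa(c)$ times. Do this for every block.

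Every long line now has exactly two points of each colour. Every other member of $\mathcal L$ belongs to $\mathcal M$, and so has at most two points of colour $c$, because all points of that colour lie in $N(c)$. The points $z_1,z_2$ have the same colour. Deleting the added points completes the proof. ∎

## 4. Two probabilistic tools

For a sequence $(J_t)$ adapted to a filtration $(\mathcal F_t)$, write $\bar J_t=\mathbb E[J_t\mid\mathcal F_{t-1}]$. If $0\le J_t\le b$, the conditional variance of $J_t$ is at most $b\bar J_t$. Freedman's inequality [4] therefore gives the following.

**Lemma 7.** *If $0\le J_t\le b$ for $t=1,\dots,T$, then for all $a,m>0$,*
$$\mathbb P\Big(\Big|\sum_t(J_t-\bar J_t)\Big|\ge a\ \text{ and }\ \sum_t\bar J_t\le m\Big)\le2\exp\Big(-\frac{a^2}{2b(m+a)}\Big).$$

For a function $g$ and a set $S$, write $g(S)=\sum_{x\in S}g(x)$.

**Lemma 8.** *Let $S$ be a random subset of $V$ with $\mathbb P(Z\subseteq S)\le\rho^{|Z|}$ for all $Z\subseteq V$. Each of the following holds except with negligible probability.*

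(a) *For a fixed $g:V\to[0,\infty)$, we have $g(S)\lesssim\rho\, g(V)+\max g$.*

(b) *For a fixed graph on $V$ with $m$ edges and maximum degree $\Delta$, the number $e(S)$ of edges inside $S$ satisfies $e(S)\lesssim\rho^2m+\rho\Delta+1$.*

**Proof.** Let $j=\lceil\log^2q\rceil$. We have
$$\mathbb E\,g(S)^j\le(\rho\, g(V)+j\max g)^j,\qquad \mathbb E\,e(S)^j\le(\rho^2m+2j\rho\Delta+2j^2)^j .$$
To see this, expand each power as a sum over sequences of $j$ points or edges, and sum over one entry at a time. A point is either new or one of at most $j$ earlier points. An edge has two, one or no endpoints outside the at most $2j$ earlier endpoints. Each new point contributes a factor $\rho$.

By Markov's inequality, each variable exceeds twice the corresponding bracket with probability at most $2^{-j}$. ∎

## 5. The random process

### Sparse sets

For distinct points $u,x$, let $ux$ be the line through them, or $\varnothing$ if there is none. For $S\subseteq V$ and distinct $u,v$, define
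$$I(u,x)=\{y\in ux:\ y<u,\ y\ne x\},$$
$$\Gamma_S(u)=\{x\ne u:\ I(u,x)\cap S\ne\varnothing\},$$
$$V_{u,v}=\{x<v:\ x\ne u,\ x\notin uv\}.$$
Call $S$ *sparse* if it has the following three properties.

(S1) $|\Gamma_S(u)\cap Z|\le q^{0.6}$ whenever $u\in V$ and $Z$ is either a block or a line not containing $u$.

(S2) $|\Gamma_S(u)\cap\Gamma_S(v)\cap V_{u,v}|\le q^{0.8}$ for all $u\ne v$.

(S3) $\sum_{x\in\Gamma_S(u)\cap V_{u,v}}|I(v,x)|\le q^{1.8}$ for all $u\ne v$.

**Lemma 9.** *A random set $S$ as in Lemma 8 is sparse except with negligible probability.*

**Proof.** There are polynomially many conditions, so we may treat each separately. Recall that $D\lesssim q^2$ and $\rho\lesssim q^{-0.99}$.

Let $u,Z$ be as in (S1). Each line through $u$ meets $Z$ at most once. So the sets $I(u,x)$, for $x\in Z\setminus\{u\}$, lie on distinct lines through $u$ and are disjoint. By (2) and Cauchy–Schwarz,
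$$\sum_{x\in Z\setminus\{u\}}|I(u,x)|\le\sqrt{|Z|D}.\tag{3}$$
As $|Z|\le2q$, this gives
$$\sum_{x\in Z\setminus\{u\}}|I(u,x)|\lesssim q^{3/2}.\tag{4}$$
Apply Lemma 8(a) to the indicator of the union of these sets. It gives $|\Gamma_S(u)\cap Z|\lesssim q^{0.51}$, proving (S1).

Now fix $u\ne v$. For each line $M$ containing $u$ but not $v$, put
$$\mu(M)=\sum_{x\in M\cap V_{u,v}}|I(v,x)|.$$
By (4), $\mu(M)\lesssim q^{3/2}$. By (2), $\sum_M\mu(M)\le\sum_{x<v}|I(v,x)|\le D$. Hence
$$\sum_M|M_u|\,\mu(M)\le\Big(D\sum_M\mu(M)^2\Big)^{1/2}\lesssim q^{11/4}.\tag{5}$$
Put $g(y)=\mu(M)$ for $y\in M_u$, and $g=0$ elsewhere. The sum in (S3) is at most $g(S)$. By (5) and Lemma 8(a), $g(S)\lesssim q^{1.76}$. This proves (S3).

For (S2), form a graph by joining each $y\in I(u,x)$ to each $z\in I(v,x)$, for every $x\in V_{u,v}$. Here the lines $ux$ and $vx$ meet only in $x$. So $y\ne z$, and the ordered pair $(y,z)$ determines $x$. The quantity in (S2) is therefore at most $2e(S)$.

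The graph has $\lesssim q^{11/4}$ edges, by (5). A given $y$ has $\lesssim q^{3/2}$ partners $z$, by (4) applied to the point $v$ and the line $uy$. Symmetrically, a given $z$ has $\lesssim q^{3/2}$ partners $y$. Lemma 8(b) now gives $e(S)\lesssim q^{0.77}$. ∎

### Definition of the process

The state at time $t$ consists of a set $S_t(c)\subseteq V$ for each colour $c$, and of a *weight* $w_t(e)$ and a *hazard* $H_t(e)$ for each $e\in V\times[q]$. Initially $S_0(c)=\varnothing$, $w_0=1$ and $H_0=0$.

Call $L_v$ *heavy* if $|L_v|>q^{0.8}$, and *light* otherwise. A *large rectangle* is a set $X\times Y$, where $X$ is a subset of a block, $Y\subseteq[q]$, and $|X|,|Y|\ge q^{0.9}$. State $t$ is *good* if the following hold.

(G1) Every $S_t(c)$ is sparse.

(G2) $|A|/2\le w_t(A)\le2|A|$ whenever $A$ is a request or a large rectangle.

(G3) $w_t(L_v\times\{c\})\le2|L_v|$ for every heavy $L_v$ and every colour $c$.

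(G4) $H_t(e)\le\frac12\log W=0.005\log q$ for every $e$.

State $0$ is good. If state $t-1$ is good, we *perform* step $t$ as follows.

1. Choose $e_t\in A_t$ with distribution $p_t(e)=w_{t-1}(e)/w_{t-1}(A_t)$, and put $p_t=0$ outside $A_t$. If $e_t=(u,c)$, add $u$ to the set of colour $c$. The other sets do not change.

2. For every $e=(x,c)$, define
$$F_t(e)=\{(u,c)\in A_t:\ u<x,\ x\in\Gamma_{S_{t-1}(c)}(u)\}.$$
Put $h_t(e)=p_t(F_t(e))$ and $\xi_t(e)=\mathbf 1[e_t\in F_t(e)]$, and set
$$w_t(e)=w_{t-1}(e)\,\frac{1-\xi_t(e)}{1-h_t(e)},\qquad H_t(e)=H_{t-1}(e)+h_t(e).$$

Thus $F_t(x,c)$ consists of answers that would rule out colour $c$ at $x$. We check below that $h_t(e)\le1/2$.

If state $t-1$ is not good, the state remains unchanged. In that case we put $F_t(e)=\varnothing$, and $p_t,h_t,\xi_t$ and all increments below are zero. The process *succeeds* if state $T$ is good, in which case all steps were performed. Let $\mathcal F_t$ be the history up to time $t$. Let $\tau$ be the last performed step, so that state $\tau-1$ is always good.

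### Basic properties

**The update is well defined.** Inductively, $h_s\le1/2$ for $s<t$, so $w_{t-1}\le\exp(2H_{t-1})$. At a performed step, (G4) and (G2) therefore give
$$w_{t-1}(e)\le W,\qquad p_t(e)\le 6w_{t-1}(e)/q\le 6W/q.\tag{6}$$
If $(u,c)\in F_t(x,c)$, then some $y\in S_{t-1}(c)$ on the line $ux$ has $y<u<x$. So
$$(u,c)\in F_t(x,c)\ \Longrightarrow\ x\in\Gamma_{S_{t-1}(c)}(u)\ \text{ and }\ u\in\Gamma_{S_{t-1}(c)}(x).\tag{7}$$
Each batch is a single point or lies in a block, so (S1) gives $|F_t(e)|\le q^{0.6}$. Hence $h_t(e)\le6Wq^{-0.4}\le1/2$, completing the induction.

Write $\tilde w_t(e)=w_{t-1}(e)/(1-h_t(e))$. This is determined by $\mathcal F_{t-1}$, and at a performed step it is at most $2w_{t-1}(e)\le2W$. We have
$$w_t(e)-w_{t-1}(e)=\tilde w_t(e)\big(h_t(e)-\xi_t(e)\big),\qquad \bar\xi_t(e)=h_t(e).\tag{8}$$
Since state $\tau-1$ is good, we always have
$$\sum_t h_t(e)\le\tfrac12\log W+\tfrac12\le\log q.\tag{9}$$

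**The sets $S_t(c)$ are always free.** Let $y<u<x$ lie on a line. By (1) they lie in different batches. If $y$ and $u$ both enter the set of colour $c$, then the weight of $(x,c)$ becomes zero when $u$ enters. It stays zero, so $x$ never enters.

**A weight does not change once its batch is reached.** By (1), $F_t(x,c)$ is empty unless the batch of $x$ comes strictly after that of $A_t$. Hence
$$w_{t-1}(e)=w_{\tau-1}(e)=w_T(e)\qquad\text{if } e\in A_t\text{ and } t\le\tau.\tag{10}$$
Each $e$ lies in at most $K$ requests. So (6) and (10) give, always,
$$\sum_tp_t(e)\le\min\Big\{\rho,\ \frac{6K}{q}w_T(e)\Big\}.\tag{11}$$
Using also (G3) at time $\tau-1$, we get for every heavy $L_v$ that
$$\sum_tp_t(L_v\times\{c\})\le\frac{12K|L_v|}{q}\le24K\eta.\tag{12}$$

## 6. The process succeeds

**Lemma 10.** *The process succeeds with probability at least $1-q^{-90}$.*

We prove this by bounding the probability that each of (G1)–(G4) fails at time $T$.

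### Condition (G1)

If $Z\subseteq S_T(c)$, then the pairs $(z,c)$ with $z\in Z$ were answers at distinct steps. There are at most $K^{|Z|}$ ways to specify these steps. By (6) and successive conditioning, each specification occurs with probability at most $(6W/q)^{|Z|}$. Thus
$$\mathbb P(Z\subseteq S_T(c))\le\rho^{|Z|}.\tag{13}$$
By Lemma 9, (G1) fails with negligible probability.

### Condition (G2)

For $A\subseteq V\times[q]$, put $J_t=\sum_{e\in A}\tilde w_t(e)\xi_t(e)$. By (8) and (9),
$$w_T(A)=|A|+\sum_t(\bar J_t-J_t),\qquad\sum_t\bar J_t\le2W|A|\log q.\tag{14}$$
Let $A$ be a request or a large rectangle. An answer $(u,c)$ makes $\xi_t(e)=1$ only for pairs $e=(x,c)$ with $x\in\Gamma_{S_{t-1}(c)}(u)$. So (S1) gives $J_t\le2Wq^{0.6}$. Lemma 7 yields
$$\mathbb P\Big(\Big|\sum_t(\bar J_t-J_t)\Big|\ge|A|/2\Big)\le\exp(-|A|q^{-0.7}).\tag{15}$$
There are $O(q^3)$ requests, each of size at least $q/3$. There are at most $q2^{3q}$ large rectangles, each of size at least $q^{1.8}$. By the union bound, (G2) fails with negligible probability.

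### Condition (G3)

Let $A=L_v\times\{c\}$ with $L_v$ heavy, and define $J_t$ as above. Split it as $J_t=J'_t+J''_t$, where $J''_t=J_t\mathbf 1[e_t\in A]$.

At a performed step, $J_t\le2w_{t-1}(A)\le4|A|$. So (12) gives $\sum_t\bar J''_t\le96K\eta|A|\le|A|/2$. By (14),
$$w_T(A)\le\tfrac32|A|+\sum_t(\bar J'_t-J'_t).$$
If $J'_t\ne0$, then $e_t=(u,c)$ with $u<v$ and $u\notin L_v$, so $u\notin L$. Hence $J'_t\le2Wq^{0.6}$ by (S1), and (15) holds with $J'$ in place of $J$. Since $|A|>q^{0.8}$, condition (G3) fails with negligible probability.

### Condition (G4)

Fix a pair $(v,c)$. We suppress the colour $c$, writing $S_t$, $w_t(x)$, $p_t(x)$ and so on. By definition,
$$H_T(v)=\sum_{L\ni v}\ \sum_{x\in L_v}\ \sum_t p_t(x)\,\mathbf 1[L_x\cap S_{t-1}\ne\varnothing].$$
Split this sum as $H^{\rm heavy}+H^{\rm light}$ according to the type of $L_v$.

**Heavy lines.** Put $J_t=12K|L_v|/q$ if $e_t\in L_v\times\{c\}$ for a heavy $L_v$, and $J_t=0$ otherwise. A heavy $L_v$ contributes to $H^{\rm heavy}$ only if it meets $S_T$, and then it contributes at most $12K|L_v|/q$, by (12). So $H^{\rm heavy}\le\sum_tJ_t$.

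We have $J_t\le24K\eta$. By (12) and (2),
$$\sum_t\bar J_t\le\sum_{L\ni v}\Big(\frac{12K|L_v|}{q}\Big)^2\le432K^2\eta\log q\le0.001\log q.$$
Lemma 7 with $a=m=0.001\log q$ gives
$$\mathbb P(H^{\rm heavy}>0.002\log q)\le2\exp\Big(-\frac{0.001\log q}{96K\eta}\Big)\le2q^{-100}.\tag{16}$$

**Light lines.** Let $\mathcal E$ be the set of pairs $(y,x)$ with $y<x$ that lie in a common light set $L_v$. By (2), $|\mathcal E|\le D/2$. Each point lies in at most $q^{0.8}$ of these pairs. Define
$$R_t=\sum_{(y,x)\in\mathcal E}\mathbf 1[y\in S_t]\,w_t(x).$$
By (11),
$$H^{\rm light}\le\frac{6K}{q}R_T.\tag{17}$$
We bound $R_T$ in three steps.

*Step 1: products of weights.* Put $\pi_t(y,x)=w_t(y)w_t(x)$ and
$$Q_t=\sum_{(y,x)\in\mathcal E}\ \sum_{s:\,(y,c)\in A_s}\pi_{\min\{t,\,s-1\}}(y,x).$$
We claim that $Q_T\le KD$ except with negligible probability. We have $Q_0\le KD/2$ and
$$Q_t-Q_{t-1}=\sum_{(y,x)\in\mathcal E}r_t(y)\big(\pi_t(y,x)-\pi_{t-1}(y,x)\big),$$
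where $r_t(y)=|\{s>t:(y,c)\in A_s\}|\le K$ is deterministic.

Put $\zeta_t(y,x)=\max\{\xi_t(y),\xi_t(x)\}$. Then
$$\pi_t(y,x)=\tilde w_t(y)\tilde w_t(x)\big(1-\zeta_t(y,x)\big),$$
$$\pi_{t-1}(y,x)\ge\tilde w_t(y)\tilde w_t(x)\big(1-h_t(y)-h_t(x)\big),$$
$$h_t(y)+h_t(x)=\bar\zeta_t(y,x)+p_t\big(F_t(y)\cap F_t(x)\big).$$
Consequently, with $J^*_t=\sum_{(y,x)\in\mathcal E}r_t(y)\tilde w_t(y)\tilde w_t(x)\zeta_t(y,x)$,
$$Q_T\le Q_0+\sum_t(\bar J^*_t-J^*_t)+4KW^2\sum_{(y,x)\in\mathcal E}\sum_tp_t\big(F_t(y)\cap F_t(x)\big).\tag{18}$$

Consider the last term. Fix $(y,x)\in\mathcal E$, and suppose that $(u,c)\in F_t(y)\cap F_t(x)$ for some $t$. Then $u<y$, and (7) gives $u\in\Gamma_{S_{\tau-1}}(x)\cap\Gamma_{S_{\tau-1}}(y)$. By (S2), at most $q^{0.8}$ such points $u$ lie off the line $xy$. By lightness, at most $q^{0.8}$ lie on it. So by (11), the last term of (18) is at most
$$4KW^2|\mathcal E|\cdot2\rho q^{0.8}\lesssim q^{1.83}.$$

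For the martingale term, let $\deg(z)$ be the number of pairs of $\mathcal E$ containing $z$. This equals $|I(v,z)|$ if $z$ lies in a light $L_v$, and is zero otherwise. We have
$$J^*_t\le4KW^2\sum_z\deg(z)\,\xi_t(z).$$
If this is nonzero, then $e_t=(u,c)$ with $u<v$, and every contributing $z$ lies in $\Gamma_{S_{t-1}}(u)$. The points off $uv$ contribute at most $q^{1.8}$ to the sum, by (S3). The points on $uv$ contribute at most $q^{1.6}$, by lightness. Hence $J^*_t\lesssim q^{1.82}$. Also, by (9),
$$\sum_t\bar J^*_t\le4KW^2D\log q\lesssim q^{2.02}.$$
Lemma 7 with $a=q^2$ shows that the martingale term in (18) is at most $q^2$, except with negligible probability. Since $q^2=o(D)$, the claim follows.

*Step 2: the contribution of new points.* Put
$$J^+_t=2\sum_{(y,x)\in\mathcal E}\mathbf 1[e_t=(y,c)]\,w_{t-1}(x).$$
Then $J^+_t\le2Wq^{0.8}$, and (6) gives $\sum_t\bar J^+_t\le12Q_T/q$. Apply Step 1 and Lemma 7, with $m=12KD/q$ and $a=q$. Except with negligible probability,
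$$\sum_tJ^+_t\le12KD/q+q.\tag{19}$$

*Step 3: the contribution of changing weights.* Put $n_t(x)=|\{y\in S_t:(y,x)\in\mathcal E\}|$, so that $R_t=\sum_xn_t(x)w_t(x)$. Since $S_t$ is free, $n_t(x)\le2$. Define
$$J^-_t=\sum_xn_{t-1}(x)\,\tilde w_t(x)\,\xi_t(x).$$
By (8) and the inequality $w_t\le2w_{t-1}$,
$$R_t-R_{t-1}\le(\bar J^-_t-J^-_t)+J^+_t.\tag{20}$$

Suppose that $x$ contributes to $J^-_t$. Then $e_t=(u,c)$ with $u<x<v$, and $x\in\Gamma_{S_{t-1}}(u)\cap\Gamma_{S_{t-1}}(v)$. At most $q^{0.8}$ such $x$ lie off $uv$, by (S2), and at most $q^{0.8}$ lie on it, by lightness. Hence $J^-_t\le8Wq^{0.8}$.

Put $g(y)=|\{x:(y,x)\in\mathcal E\}|$. By (9),
$$\sum_t\bar J^-_t\le2W\log q\sum_xn_T(x)=2W(\log q)\,g(S_T).$$
Here $g(V)\le D$ and $\max g\le q^{0.8}$. By (13) and Lemma 8(a), $g(S_T)\lesssim q^{1.01}$ except with negligible probability. Lemma 7 with $m=q^{1.03}$ and $a=q$ then shows that, except with negligible probability,
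$$\sum_t(\bar J^-_t-J^-_t)\le q.\tag{21}$$

**Conclusion.** As $R_0=0$, inequalities (19)–(21) give $R_T\le12KD/q+2q\le13KD/q$. So by (17), except with negligible probability,
$$H^{\rm light}\le78K^2D/q^2=234K^2\eta\log q\le0.001\log q.$$
Together with (16), this gives $\mathbb P(H_T(v,c)>0.003\log q)\le3q^{-100}$. There are at most $2q^4$ pairs $(v,c)$, so (G4) fails with probability at most $6q^{-96}$. This proves Lemma 10. ∎

## 7. Proof of Proposition 6

Run the process. If it succeeds, every request is answered and each $N(c)=S_T(c)$ is free.

We use the following observation. Fix a set $\mathcal T$ of steps, sets $E_t\subseteq A_t$ for $t\in\mathcal T$, and $\theta>0$. Then
$$\mathbb P\Big(\text{success},\ \ e_t\in E_t\text{ for all }t\in\mathcal T,\ \ \prod_{t\in\mathcal T}p_t(E_t)\le\theta\Big)\le\theta.\tag{22}$$
Indeed, consider $\prod_{t\in\mathcal T}\mathbf 1[e_t\in E_t]/p_t(E_t)$, where a factor is zero if $p_t(E_t)=0$. By successive conditioning its expectation is at most $1$. On the event in (22) it is at least $1/\theta$.

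**Properties (E1) and (E2).** Fix a block $U$, and suppose that the process succeeds.

If (E1) fails, then for some $1\le s\le\delta q$ there are $X\subseteq U$ and $Y\subseteq Y_2$, with $|X|=s$ and $|Y|=2s$, such that all $ks$ requests $\{x\}\times Y_2$ with $x\in X$ are answered in $X\times Y$.

If (E2) fails, then for some such $s$ there are $Y\subseteq[q]$ and $X\subseteq B_U$, with $|Y|=s$ and $|X|=2s$, such that all $ks$ requests $B_U\times\{c\}$ with $c\in Y$ are answered in $X\times Y$.

In either case, each pair of $X\times Y$ lies in exactly $k$ of these requests. By (6) and (10), the average of $p_t(X\times Y)$ over them is at most $6w_T(X\times Y)/(sq)$. If $s\ge q^{0.9}$, this is at most $24s/q$, by (G2). If $s<q^{0.9}$, it is at most $12Ws/q$. In both cases it is at most $\sqrt{s/q}$.

By the AM–GM inequality and (22), a given pair $(X,Y)$ therefore arises with probability at most $(s/q)^{ks/2}$. For each of the two properties, the number of pairs is at most
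$$\binom{2q}{s}\binom{2q}{2s}\le(q/s)^{4s}.$$
Also $(s/q)^s\le1/q$ for $1\le s\le\delta q$, and $k/2-4\ge6$. Summing over the at most $q$ blocks, the probability that the process succeeds and (E1) or (E2) fails is at most
$$2q\sum_{1\le s\le\delta q}(s/q)^{6s}\le2q^{-4}.$$

**Property (E3).** Fix $U,X,Y$ as in (E3), and consider the requests $\{x\}\times Y_i$ with $x\in X$ and $i\in\{1,2\}$. Each has size at most $q$, and each pair of $X\times Y$ lies in exactly $k$ of them. On success, (G2) and (10) show that the sum of $p_t(X\times Y)$ over these requests is at least
$$\frac{k\,w_T(X\times Y)}{2q}\ge\frac{k\delta^2q}{4}=3q.$$
Apply (22) with $E_t=A_t\setminus(X\times Y)$. The probability that the process succeeds with no edge between $X$ and $Y$ is at most $e^{-3q}$. There are at most $q2^{3q}$ choices of $U,X,Y$, so the total probability is negligible.

**The prescribed points.** The first two requests are $\{z_1\}\times Y_1$ and $\{z_2\}\times Y_1$. Step 1 changes no weight, since all sets $S_0(c)$ are empty. By Lemma 10, step 2 is performed with probability at least $1-q^{-90}$, and it then chooses a uniformly random colour from $Y_1$. So $z_1$ and $z_2$ receive the same colour with probability at least $1/(2q)$.

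The probability that the process fails, or that one of (E1)–(E3) fails, is $O(q^{-4})$, which is less than $1/(2q)$. Some outcome therefore has all the required properties. This proves Proposition 6, and with it Theorem 4, Theorems 1 and 2, and Corollary 3. ∎
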